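\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Slin}{S_{\mathrm{lin}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Nonlinear Helmholtz eigenfunctions]{Nonlinear Helmholtz Eigenfunctions: the Sharp Exponent and Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of $(\Delta-\lambda^2)u=\pm|u|^{p-1}u$, and of more general equations on asymptotically conic manifolds, with prescribed incoming data $f$. Gell-Redman, Hassell and Shapiro proved that the nonlinear scattering matrix $f\mapsto b$ maps small data in $H^k$ to $H^k$ when $(p-1)(n-1)/2>2$ and $k>\max(1,(n-1)/2)$ is an integer. For the same polynomial nonlinearities we need only $(p-1)\min(k,(n-1)/2)>1$, and we show that the threshold $(p-1)(n-1)/2=1$ is sharp. For the defocusing equation on $\R^n$, $n\ge3$, we also remove the smallness assumption. For every real $p$ above the threshold, every $f\in L^2(\US^{n-1})$ is the incoming data of a solution. If $p$ is odd and $f\in H^k$ with $k>1$, there is such a solution with outgoing data $b\in H^k$. This includes the cubic equation in three dimensions.
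\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $\lambda>0$, and let $H$ be the positive Laplacian on $\R^n$, $n\ge2$, or one of the more general Schr\"odinger operators described below. The scattering problem for the nonlinear Helmholtz equation
\begin{equation}\label{eq}
(H-\lambda^2)u=N[u]
\end{equation}
asks for a solution of the form
\begin{equation}\label{asymp}
u(r,y)=r^{-(n-1)/2}\Big(e^{-i\lambda r}f(y)+e^{i\lambda r}b(y)+\varrho(r,y)\Big),
\end{equation}
where $\varrho$ vanishes at infinity, the incoming data $f$ is given, and the outgoing data $b$ is to be found. We say that $u$ \emph{has data $(f,b)$ in $H^k$} if $f,b\in H^k$ and, for some $\epsilon>0$,
\begin{equation}\label{conv}
\|\varrho(r)\|_{H^{k-2}}=O(r^{-\epsilon}),\qquad \lim_{R\to\infty}\frac1R\int_R^{2R}\|\varrho(r)\|_{H^k}^2\,dr=0 .
\end{equation}
Let $\cP$ be the incoming Poisson operator, $\cR=(H-(\lambda+i0)^2)^{-1}$ the outgoing resolvent, and $\Slin$ the linear scattering matrix. The integral form of the problem is
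\begin{equation}\label{LS}
u=\cP f+\cR N[u].
\end{equation}
Throughout, $p$ is the degree of the nonlinearity, and
\[
d=n-1,\qquad \sigma=\frac{(p-1)(n-1)}2,\qquad v=r^{d/2}u .
\]

Building on their work with Zhang \cite{GHSZ20}, Gell-Redman, Hassell and Shapiro proved the following, for the admissible nonlinearities defined before Theorem \ref{thm:small}.

\begin{theorem*}[\cite{GHS20}]
Let $\sigma>2$ and let $k>\max(1,d/2)$ be an integer. For each sufficiently small $f\in H^k$, equation \eqref{eq} has a solution \eqref{asymp} with $b\in H^k$ and $\|\varrho(r)\|_{H^{k-2}}=O(r^{-\epsilon})$. If $\sigma>3$ and $N$ contains no second derivatives, then $b-\Slin f\in H^{k+1}$.
\end{theorem*}

For a function \eqref{asymp}, the potential $|u|^{p-1}$ has size $r^{-\sigma}$, and so is of short range exactly when $\sigma>1$. Our aims are to reach this threshold and, for the defocusing equation, to dispense with smallness. We begin with the latter.

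\begin{theorem}[Euclidean case, large data]\label{thm:large}
Let $H=\Delta$ on $\R^n$, $n\ge3$, and let $N[u]=-|u|^{p-1}u$, where $p$ is real and $\sigma>1$.
\begin{enumerate}
\item[(i)] For every $f\in L^2(\US^{n-1})$ there is a $C^2$ solution of \eqref{eq} and \eqref{LS}, the integral in \eqref{LS} converging absolutely, such that $|u|^{p-1}\le\lambda^2$, $\int_{r<R}|u|^2=O(R)$, and
\begin{equation}\label{incoming}
\lim_{R\to\infty}\frac1R\int_R^{2R}\big\|(\partial_r-i\lambda)v+2i\lambda e^{-i\lambda r}f\big\|_{L^2}^2\,dr=0 .
\end{equation}
\item[(ii)] If $p\ge3$ is an odd integer and $f\in H^k(\US^{n-1})$ with $k>1$, then $u$ can be chosen to have data $(f,b)$ in $H^k$. Moreover $\|b\|_{L^2}=\|f\|_{L^2}$, and $b-\Slin f\in H^{k+\kappa}$ for all $\kappa<(p-1)\min(k,d/2)-1$.
\end{enumerate}
\end{theorem}

For small data we work in the generality of \cite{GHS20}. Let $M$ be a compact $n$-manifold with boundary $Y$. Its interior carries an \emph{asymptotically conic} metric, equal on the end $\{r\ge r_0\}$ to $g=dr^2+r^2h(1/r)$, where $h(x)$ is a family of metrics on $Y$ that is smooth up to $x=0$. Let $H=\Delta_g+V$, with $V$ smooth and real, and
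\begin{equation}\label{V}
|(r\partial_r)^j\partial_y^\alpha V|\le C_{j\alpha}r^{-\gamma}\quad\text{for all }j,\alpha,\text{ with }\gamma>1 .
\end{equation}
A nonlinearity is \emph{admissible} of degree $p\in\{2,3,\dots\}$ if it is a finite sum of products of at least $p$ factors $Du$ or $D\bar u$. Each $D$ is a differential operator of order at most two, built near infinity from $\partial_r$ and $r^{-1}\partial_y$, with coefficients smooth on $M$.

\begin{theorem}[Asymptotically conic case]\label{thm:small}
Let $k$ be real and suppose that
\begin{equation}\label{cond}
(p-1)\min\Big(k,\frac{n-1}2\Big)>1 .
\end{equation}
Let $N$ be admissible of degree $p$, or let $N[u]=c|u|^{p-1}u$ with $c\in\mathbb C$, $p>1$ real and $k<\min(2,p)$. For each sufficiently small $f\in H^k(Y)$, equation \eqref{LS} has a solution which is unique in a small ball of the space $X$ of Section \ref{sec:small}. It solves \eqref{eq}, has data $(f,b)$ in $H^k$, and $\|b-\Slin f\|_{H^k}\lesssim\|f\|_{H^k}^p$.

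If $N$ is admissible and this $f$ belongs to $H^{k'}$ for some $k'\ge k$, then $u$ has data $(f,b)$ in $H^{k'}$, and $b-\Slin f\in H^{k'+\kappa}$ for all $\kappa<(p-1)\min(k',d/2)-1$.
\end{theorem}

Thus every admissible nonlinearity with $\sigma>1$ is allowed, and the gain of one derivative found in \cite{GHS20} holds for all of them once $\sigma>2$ and $k\ge d/2$. For real powers, Theorem \ref{thm:small} covers the entire range $\sigma>1$ when $n\le4$.

The range of $p$ cannot be enlarged. We say that $w(r,y)$ is bounded, or tends to zero, \emph{in $L^p$ mean} if $R^{-1}\int_R^{2R}\|w\|^p_{L^p(Y)}dr$ has that property as $R\to\infty$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $H$ be as in Theorem \ref{thm:small}, let $0<\sigma\le1$, and let $u$ be a $C^2$ solution of \eqref{eq} with $N[u]=c|u|^{p-1}u$, $c\neq0$. Suppose that $v$ is bounded in $L^p$ mean, and let $f,b\in L^p(Y)$. If \eqref{asymp} holds with $\varrho\to0$ in $L^p$ mean, then $f=b=0$. If $(\partial_r-i\lambda)v+2i\lambda e^{-i\lambda r}f\to0$ in $L^p$ mean, then $f=0$.
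\end{theorem}

When $n\ge3$ and $\sigma\le1$ we have $p\le2$, so the conclusion of Theorem \ref{thm:large}(i) fails for every $f\ne0$.

Several questions remain open here. We do not treat large data when $n=2$ or for the focusing sign, and we do not prove uniqueness for large data. In the generality of Theorem \ref{thm:large}(i) we obtain only the incoming half of \eqref{asymp}. The conditions on $k$ are not claimed to be optimal.

The first solutions with prescribed data are due to Guti\'errez \cite{Gu04}, for the cubic equation with $n=3,4$ and small $f\in L^2$. It is noted in \cite{GHSZ20} that her method carries over to conic manifolds, and \cite{SS26} weakens the norm in which the data must be small when $n=3$. Mandel \cite{Ma19} constructed small real solutions on $\R^n$ from $C^m$ data for $\sigma>2n/(n+1)$. The large solutions of Ev\'equoz and Weth \cite{EW15} are found variationally, and their data are not prescribed. The closest result to Theorem \ref{thm:large} is that of Chen, Ev\'equoz and Weth \cite{CEW21}. They allow large incident waves for a subcritical defocusing nonlinearity whose coefficient is supported in a set of small diameter.

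We now describe the proofs. In \cite{GHS20}, products are estimated using regularity with respect to $r(\partial_r\mp i\lambda)$. This costs a power of $r$ and leads to the condition $\sigma>2$. We use angular regularity only, and recover pointwise decay from the equation. For Theorem \ref{thm:large} we damp the nonlinearity at infinity and prove estimates that are uniform in the damping. The main one is a weighted estimate for the radiation condition satisfied by $u-\cP f$. When $n\ge4$ its error term can be absorbed directly. When $n=3$ the error is as large as the main term, with a constant that grows with $f$, and we must show that $u$ does not concentrate in angle.

The paper is arranged as follows. Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:small} proves Theorems \ref{thm:small} and \ref{thm:sharp}. Section \ref{sec:apriori} establishes the a priori bounds for large data, from which Theorem \ref{thm:large} is deduced in Section \ref{sec:proof}.

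Several ideas are borrowed. The spaces in Section \ref{sec:lin} are those of Agmon and H\"ormander \cite{AH76}, with angular derivatives added as in \cite{GHSZ20}. Lemma \ref{lem:approx} rests on a Morawetz estimate like that of Perthame and Vega \cite{PV99}. The multiplier in Lemma \ref{lem:rad} goes back to Morawetz and Ludwig \cite{ML68}, and its use here is modelled on the $r^p$ method for wave equations \cite{DR10,Ya19}. Choosing a virial weight by optimal transport is an idea of Serre \cite{Se18}. The last step in the proof of Theorem \ref{thm:large}(i), and the proof of Theorem \ref{thm:sharp}, adapt arguments for the Schr\"odinger equation due to Nakanishi \cite{Na01} and to Strauss and Barab \cite{St74,Ba84}, respectively.

\section{Mapping properties of the resolvent and the Poisson operator}\label{sec:lin}

\subsection{Notation and known results}
We may assume that $r_0\ge1$, $1<\gamma<2$, and we take $0<\delta<(\gamma-1)/2$. The function $r$ is extended boundedly to the complement of the end. Let $\Delta_Y$ be the Laplacian of $h(0)$, $\Lambda=(1+\Delta_Y)^{1/2}$ and $A_R=\{R<r<2R\}$. The symbols $\|\cdot\|$ and $\ang{\cdot,\cdot}$ refer to $L^2(Y)$, and a prime denotes $\partial_r$. Sobolev and H\"older norms on the interior of $M$ are those of $g$.

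On the end, $L:=H-\lambda^2=L_0+L_1$, where
\[
L_0=-\partial_r^2-\frac dr\partial_r+r^{-2}\Delta_Y-\lambda^2,\qquad L_1=r^{-3}Q(r)+r^{-2}a(r,y)\partial_r+V .
\]
Here $Q(r)$ is a second order operator on $Y$, and its coefficients and $a$ are bounded with all derivatives. With $c_d=d(d-2)/4$, we have
\begin{equation}\label{veq}
v''+\lambda^2v=r^{-2}(\Delta_Y+c_d)v+r^{d/2}(L_1u-Lu).
\end{equation}
For $k\ge0$ define
\begin{gather*}
\|u\|_*=\sup_{R\ge r_0}R^{-1/2}\|u\|_{H^2(r<2R)},\qquad
\|u\|_{*,k}=\|u\|_*+\sup_{R\ge r_0}R^{-1/2}\|\Lambda^ku\|_{H^2(A_R)},\\
\|F\|_\delta=\|\ang r^{1/2+\delta}F\|_{L^2},\qquad
\|F\|_{\delta,k}=\|F\|_\delta+\|r^{1/2+\delta}\Lambda^kF\|_{L^2(r>r_0)}+\|F\|_{H^k(r<3R_1)} .
\end{gather*}
The large constant $R_1=R_1(k,\delta)$ is fixed in the next proof.

Let $\mathcal C$ be the class of smooth $u$ of the form \eqref{asymp} with $f,b\in C^\infty(Y)$ and $\varrho=e^{-i\lambda r}a_-+e^{i\lambda r}a_+$, where $a_\pm$ satisfy \eqref{V} with $\gamma-1$ in place of $\gamma$. For such $u$ we have $\|Lu\|_\delta<\infty$. We use two facts from \cite{Me94,MeZw96}; see \cite[Sections 2 and 3]{GHS20} for potentials satisfying \eqref{V}.
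\begin{enumerate}
\item[(a)] The function $u=\cP f+\cR F$ satisfies $Lu=F$ and $\|\ang r^{-1/2-\delta}u\|_{H^2}\lesssim\|f\|+\|F\|_\delta$.
\item[(b)] If $f\in C^\infty$ and $F\in C_c^\infty$, then $\cP f+\cR F$ lies in $\mathcal C$ and has incoming data $f$. Conversely, every $u\in\mathcal C$ with incoming data $f$ equals $\cP f+\cR Lu$.
\end{enumerate}

\subsection{Angular regularity}

\begin{proposition}\label{prop:lin}
Let $k\ge0$, $f\in H^k(Y)$, $F\in H^k_{\mathrm{loc}}$ and $\|F\|_{\delta,k}<\infty$. Then $u=\cP f+\cR F$ has data $(f,b)$ in $H^k$, with $b$ linear in $(f,F)$, and
\begin{equation}\label{lin}
\|u\|_{*,k}+\|b\|_{H^k}\lesssim\|f\|_{H^k}+\|F\|_{\delta,k},\qquad \lambda(\|f\|^2-\|b\|^2)=\Im\int F\bar u .
\end{equation}
\end{proposition}

\begin{proof}
First let $u\in\mathcal C$ and $k=0$, and set $\cN=\|f\|+\|Lu\|_\delta$. The identity in \eqref{lin} is Green's formula. Together with (a) and (b) it gives $\|b\|\lesssim\cN$. Put
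\[
W(r)=\int_Y\big(|v'|^2+\lambda^2|v|^2-r^{-2}|\nabla v|^2\big),
\]
where the gradient and the measure are those of $h(1/r)$. By the equation, $W'$ equals $2r^{-3}\int_Y|\nabla v|^2$ up to an error bounded by a multiple of
\[
r^{-\gamma}\big(\|v\|^2+\|v'\|^2+r^{-2}\|\nabla v\|^2\big)+\|r^{d/2}Lu\|\,\|v'\| .
\]
By (a), the integral of this error is $O(\cN^2)$. Also $W(r_0)=O(\cN^2)$, and $W(\infty)=2\lambda^2(\|f\|^2+\|b\|^2)$. Hence $\sup W+\int_{r_0}^\infty r^{-3}\|\nabla v\|^2dr\lesssim\cN^2$, so that $\int_R^{2R}\|v\|^2dr\lesssim R\cN^2$. Elliptic regularity gives $\|u\|_*\lesssim\cN$.

For general $k$, let $\zeta(r)$ vanish for $r\le R_1$ and equal $1$ for $r\ge2R_1$. Then $u_k=\Lambda^k\zeta u$ lies in $\mathcal C$ and has data $\Lambda^kf,\Lambda^kb$. Since $\Lambda$ commutes with $L_0$,
\[
Lu_k=\Lambda^k\zeta Lu+\Lambda^k[L,\zeta]u+[L_1,\Lambda^k]\Lambda^{-k}u_k .
\]
The operator in the last term is $r^{-3}B_1+r^{-2}B_2\partial_r+r^{-\gamma}B_3$, where $B_1,B_2,B_3$ are bounded families of pseudodifferential operators on $Y$ of orders $1,-1,-1$. The $\|\cdot\|_\delta$ norm of that term is therefore at most $CR_1^{1+\delta-\gamma}\|u_k\|_*$. We apply the case $k=0$ to $u_k$ and fix $R_1$ large enough to absorb it. The term $\Lambda^k[L,\zeta]u$, and the part of $\|u\|_{*,k}$ coming from $r\le2R_1$, are controlled by interior regularity. This proves \eqref{lin} on $\mathcal C$.

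General $(f,F)$ can be approximated in these norms by elements of $C^\infty\times C_c^\infty$. Thus \eqref{lin} persists, and so does the second limit in \eqref{conv}. Finally, the right side of \eqref{veq} has norm $O(R^{-\delta})$ in $L^1([R,2R];H^{k-2})$. Variation of constants gives an expansion \eqref{asymp} with error $O(r^{-\delta})$ in $H^{k-2}$. By the limit just proved, its coefficients are $f$ and $b$.
\end{proof}

\subsection{Pointwise decay}

\begin{proposition}\label{prop:decay}
In Proposition \ref{prop:lin}, let $0<\beta\le\min(k,d/2)$, excluding the case $\beta=k=d/2$. For every non-integer $\mu>0$,
\[
\|\ang r^\beta u\|_{C^{\mu+2}}\lesssim\cN:=\|f\|_{H^k}+\|F\|_{\delta,k}+\|\ang r^\beta F\|_{C^\mu}.
\]
\end{proposition}

\begin{proof}
We claim that, for large $R$,
\begin{equation}\label{KS}
\sup_{A_R}|u|\lesssim R^{-\beta}\cN+R^{-1}\sup_{R/2<r<4R}\big(|u|+|\nabla u|+|\nabla^2u|\big).
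\end{equation}
This suffices. Indeed, \eqref{lin} and Schauder estimates on unit balls give the asserted bound with $-1/2$ in place of $\beta$. If it holds with exponent $\beta'$, then \eqref{KS} and Schauder estimates give it with exponent $\min(\beta,\beta'+1)$.

To prove \eqref{KS}, give the closed manifold $Z=(\R/10\mathbb Z)_\rho\times Y$ a metric $d\rho^2+\varphi(\rho)^2h(0)$, with $\varphi(\rho)=\rho$ on $[1/2,4]$. Its Laplacian $\Delta_Z$ commutes with $\Lambda$. Take $\eta\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$, and put
\[
\omega=\lambda R,\qquad w=\eta(\rho)u(R\rho,y),\qquad G=(\Delta_Z-\omega^2)w=R^2\eta(F-L_1u)+[\Delta_Z,\eta]u .
\]
Then $\omega^{-2}\|G\|_{L^\infty}$ is bounded by the right side of \eqref{KS}, and \eqref{lin} gives
\[
\Xi:=\|\Lambda^kw\|_{L^2(Z)}+\omega^{-1}\|\Lambda^kG\|_{L^2(Z)}\lesssim R^{-d/2}\cN .
\]
The operator $B=2\omega^2(\Delta_Z+\omega^2)^{-1}$ has norm at most $2$ on $L^2$ and on $L^\infty$, and $w=Bw+(2\omega^2)^{-1}BG$. So $\|w-B^nw\|_{L^\infty}\lesssim\omega^{-2}\|G\|_{L^\infty}$, and it remains to show that $|B^nw|\lesssim\omega^{d/2-\beta}\Xi$ for $1\le\rho\le2$. Split $w=w_{\rm lo}+w_{\rm hi}$, and likewise $G$, according to whether $\Lambda\le\omega/4$ or $\Lambda>\omega/4$.

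The spectral projection $\Pi_j$ of $\sqrt{\Delta_Z}$ on $[j,j+1)$ has norm $O(\ang j^{d/2})$ from $L^2$ to $L^\infty$ \cite{Ho68}. Therefore
\begin{align*}
\|B^nw_{\rm hi}\|_{L^\infty}&\lesssim\omega^{d/2}\sum_j\|\Pi_jw_{\rm hi}\|_{L^2}
\lesssim\omega^{d/2}\Big(\sum_j\ang{j-\omega}^2\|\Pi_jw_{\rm hi}\|_{L^2}^2\Big)^{1/2}\\
&\lesssim\omega^{d/2}\big(\|w_{\rm hi}\|_{L^2}+\omega^{-1}\|G_{\rm hi}\|_{L^2}\big)\lesssim\omega^{d/2-k}\Xi .
\end{align*}

Next expand $\rho^{d/2}B^nw_{\rm lo}$ in eigenfunctions of $\Delta_Y$. On $[1,2]$ each coefficient $c(\rho)$ solves $c''+\Omega^2c=-\tilde c$, where $\tilde c$ is the corresponding coefficient of $\rho^{d/2}B^nG_{\rm lo}$, and where $\Omega\sim\omega$ and $|\Omega'|\lesssim\omega$. Gronwall's inequality for $|c'|^2+\Omega^2|c|^2$ gives
\[
\sup|c|\lesssim\|c\|_{L^2}+\omega^{-1}\|c'\|_{L^2}+\omega^{-1}\|\tilde c\|_{L^2}.
\]
Since $\|\partial_\rho\Lambda^kB^nw\|_{L^2(Z)}\lesssim\omega\Xi$, summing the squares shows that $\|B^nw_{\rm lo}(\rho)\|_{H^k(Y)}\lesssim\Xi$ on $[1,2]$. The Sobolev inequality for functions on $Y$ of frequency at most $\omega$ now yields $|B^nw_{\rm lo}|\lesssim\omega^{d/2-\beta}\Xi$ there.
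\end{proof}

\section{Small data and sharpness}\label{sec:small}

Write $N_p(u)=|u|^{p-1}u$. On $Y$ we have the Moser inequality
\[
\Big\|\prod_i\phi_i\Big\|_{H^l}\lesssim\sum_i\|\phi_i\|_{H^l}\prod_{j\ne i}\|\phi_j\|_{L^\infty},\qquad l\ge0 .
\]
We also have $\|N_p(\phi)\|_{H^l}\lesssim\|\phi\|_{L^\infty}^{p-1}\|\phi\|_{H^l}$ for $0\le l<\min(2,p)$; see \cite{GOV94}. Suppose that $u$ and its first two derivatives are bounded by $\tau\ang r^{-\beta}$, with $\tau$ in a bounded set. Applying these inequalities for each $r$ gives
\begin{equation}\label{moser}
\|\Lambda^lN[u]\|_{L^2(A_R)}\lesssim\tau^{p-1}R^{1/2-(p-1)\beta}\|u\|_{*,l}.
\end{equation}

The following regularity result requires no smallness, and will also be used for Theorem \ref{thm:large}.

\begin{proposition}\label{prop:reg}
Let $N$ be admissible, let \eqref{cond} hold, and let $f\in H^k$. Suppose that $u$ solves \eqref{LS}, that $\|u\|_*<\infty$, and that $|\nabla^mu|\le C_m\ang r^{-\beta}$ for all $m$, where $(p-1)\beta>1$. Then $u$ has data $(f,b)$ in $H^k$, and $b-\Slin f\in H^{k+\kappa}$ for all $\kappa<(p-1)\min(k,d/2)-1$.
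\end{proposition}

\begin{proof}
Suppose that $\|u\|_{*,l}<\infty$, and let $0<\kappa<(p-1)\beta-1$. All derivatives of $N[u]$ are bounded, so $\|\Lambda^mN[u]\|_{L^2(A_R)}\lesssim R^{m+n/2}$ for each integer $m$. Interpolating with \eqref{moser} and taking $m$ large, we get
\[
\|\Lambda^{l+\kappa}N[u]\|_{L^2(A_R)}\lesssim R^{1/2-(p-1)\beta+\kappa+\epsilon}\quad\text{for every }\epsilon>0 .
\]
Hence $\|N[u]\|_{\delta,l+\kappa}<\infty$ for small $\delta$. By Proposition \ref{prop:lin}, $\cR N[u]$ has data $(0,b_1)$ in $H^{l+\kappa}$, and $\|u\|_{*,\min(k,l+\kappa)}<\infty$. Starting from $l=0$, we reach $l=k$ in finitely many steps.

Now let $\beta_1<\min(k,d/2)$. If $\beta<\beta_1$, Proposition \ref{prop:decay} allows us to replace $\beta$ by $\min(p\beta,\beta_1)$, so we may assume that $\beta\ge\beta_1$. One more application of the first paragraph, with $l=k$, gives the stated regularity of $b_1=b-\Slin f$.
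\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By \eqref{cond} we can choose $\beta$ with $1/(p-1)<\beta<\min(k,d/2)$, and then $\delta<(p-1)\beta-1$. Choose a non-integer $\mu>k$, with $\mu<p$ in the case $N=cN_p$. Let $X$ be the space with norm
\[
\|u\|_X=\|u\|_{*,k}+\|\ang r^\beta u\|_{C^{\mu+2}} .
\]
If $\|u\|_X,\|\tilde u\|_X\le\tau\le1$, then \eqref{moser} and pointwise estimates give
\[
\|N[u]\|_{\delta,k}+\|\ang r^\beta N[u]\|_{C^\mu}\lesssim\tau^p,\qquad
\|N[u]-N[\tilde u]\|_\delta\lesssim\tau^{p-1}\|u-\tilde u\|_* .
\]
Let $C\|f\|_{H^k}\le\tau$, with $C$ large and $\tau$ small. By Propositions \ref{prop:lin} and \ref{prop:decay}, the map $u\mapsto\cP f+\cR N[u]$ preserves the ball $\|u\|_X\le\tau$ and contracts the metric $\|u-\tilde u\|_*$. The ball is complete in this metric, since $\|\cdot\|_X$ is lower semicontinuous. So it contains a unique fixed point. Taking $\tau=C\|f\|_{H^k}$ and applying Proposition \ref{prop:lin} gives the expansion and the bound on $b-\Slin f$.

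Let $N$ be admissible. Difference quotients of \eqref{eq} solve linear systems whose principal parts are within $O(\tau^{p-1})$ of $\Delta_g$. Repeated use of Schauder estimates on unit balls therefore shows that $|\nabla^mu|\le C_m\ang r^{-\beta}$ for every $m$. Proposition \ref{prop:reg}, with $k'$ in place of $k$, gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\Psi=e^{i\lambda r}v-f$ and $t=\pi/2\lambda$. Under the first hypothesis $\Psi-e^{2i\lambda r}b\to0$ in $L^p$ mean, and under the second $(e^{-2i\lambda r}\Psi)'\to0$ in $L^p$ mean. In both cases $\Psi(r+t)+\Psi(r)\to0$ in $L^p$ mean.

Let $0\le\eta\le1$ be supported in $[r_0,2R]$ and equal to $1$ on $[2r_0,R]$, with $|\eta^{(j)}|\lesssim r^{-j}$. Pair \eqref{veq} with $\eta e^{-i\lambda r}\phi$, where $\phi\in C^\infty(Y)$, and move all derivatives onto the test function. The linear terms stay bounded as $R\to\infty$, and so
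\[
\int\eta\,r^{-\sigma}\ang{N_p(f+\Psi),\phi}\,dr=O(1).
\]
Since $\sigma\le1$, the quantity $I_R=\int\eta\,r^{-\sigma}dr$ tends to infinity. Translating $r$ by $t$ changes the weight by $O(r^{-1-\sigma})$. Adding the translated integral to the original one, we obtain
\begin{equation}\label{sharp}
\int\eta\,r^{-\sigma}\ang{\Gamma,\phi}\,dr=o(I_R),\qquad \Gamma=N_p(\Psi+f)-N_p(\Psi-f).
\end{equation}
Pointwise, $\Re\Gamma\bar f\gtrsim|f|^{p+1}$ and $|\Gamma|\lesssim|f|(|f|+|\Psi|)^{p-1}$. By H\"older's inequality, the real part of the integral in \eqref{sharp} is at least
\[
\big(c_0\|f\|_{L^p}^p-C\big\||f|\phi-f\big\|_{L^p}\big)I_R ,
\]
with $c_0>0$ and $C$ independent of $\phi$. We can choose $\phi$ to make $\||f|\phi-f\|_{L^p}$ arbitrarily small, so $f=0$. Under the first hypothesis, the same argument applied to $\bar u$ gives $b=0$.
\end{proof}

\section{A priori estimates for the defocusing equation}\label{sec:apriori}

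From now on we are in the setting of Theorem \ref{thm:large}, so $r=|x|$, $Y=\US^{n-1}$ and $c_d\ge0$. By scaling we take $\lambda=1$. The resolvent is convolution with a kernel $\Phi$ satisfying $|\Phi(x)|\lesssim|x|^{2-n}+|x|^{-d/2}$. Gradients of $v$, and of other functions of $(r,y)$, are taken on $Y$.

\subsection{Approximate solutions}
Choose smooth $f_j$ converging to $f$ in $L^2$, or in $H^k$ in the setting of part (ii). Put $\chi=e^{-\ang r/j}$ and $u_0=\cP f_j$. Unless we say otherwise, constants may depend on $f$ but not on $j$. For a function $w(r,y)$ define
\begin{gather*}
K[w]=r^{-2}\big(\|\nabla w\|^2+c_d\|w\|^2\big),\qquad U[w]=\tfrac2{p+1}\chi r^{-\sigma}\|w\|_{L^{p+1}}^{p+1},\\
E[w]=\|w'-iw\|^2-K[w]-U[w].
\end{gather*}
We abbreviate $K=K[v]$ and $U=U[v]$. Suppose that
\begin{equation}\label{weq}
w''+w=r^{-2}(\Delta_Y+c_d)w+\chi r^{-\sigma}N_p(w)+G .
\end{equation}
Pairing with $w'-iw$ and using $\chi'\le0$, we find
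\begin{equation}\label{mono}
E[w]'\ge r^{-1}\big(2K[w]+\sigma U[w]\big)+2\Re\ang{G,w'-iw}.
\end{equation}

\begin{lemma}\label{lem:approx}
The equation $u=u_0-\cR(\chi N_p(u))$ has a bounded $C^2$ solution. It satisfies $\chi|u|^{p-1}\le1+C/j$ and
\begin{equation}\label{mor}
\|v'\|^2+\|v\|^2=\|v'-iv\|^2\le4\|f_j\|^2+K+U,\qquad\int_0^\infty(K+U)\frac{dr}r\le4\|f_j\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the space of continuous $u$ with $\ang x^{-1}u$ bounded. On bounded subsets, $\chi N_p(u)$ decays exponentially and $\cR(\chi N_p(u))$ is bounded in $C^1$. So $u\mapsto u_0-\cR(\chi N_p(u))$ is a compact map. By Schaefer's theorem it is enough to bound the solutions of $u=t(u_0-\cR(\chi N_p(u)))$, $0\le t\le1$.

Such a solution is bounded and $C^2$, and $v$ solves \eqref{weq} with $G=0$ and with $t\chi$ in place of $\chi$. The far field expansion of $\Phi$ shows that $w=r^{d/2}(u-tu_0)$ satisfies
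\begin{equation}\label{far}
|w|+|\nabla w|+r|w'-iw|=O(1)\quad\text{as }r\to\infty,
\end{equation}
with a constant that need not be uniform. Hence $E[v](\infty)=4t^2\|f_j\|^2$. Also $E[v](0+)\ge0$, and the flux $\Im\ang{v',v}$ is constant and therefore zero. Now \eqref{mono} gives \eqref{mor}, with $t\chi$ in the definition of $U$. In particular $\int_{r<R}|u|^2\lesssim R$. By Kato's inequality $\Delta|u|\le|u|$, so
\begin{equation}\label{sub}
\sup_{B_1(x)}|u|\lesssim\|u\|_{L^2(B_2(x))} .
\end{equation}
Thus $|u|\lesssim\ang x^{1/2}$, uniformly in $t$, and a solution exists for $t=1$.

Let $\zeta=\chi^{1/(p-1)}$. At a point where $\zeta|u|$ has a positive maximum,
\[
(1-\chi|u|^{p-1})|u|\ge\Delta|u|\ge|u|\,\zeta\Delta(\zeta^{-1})\ge-C|u|/j .
\]
Since $\chi|u|^{p-1}=(\zeta|u|)^{p-1}$, this proves the remaining bound.
\end{proof}

We call these functions \emph{approximate solutions}. By elliptic regularity, a subsequence converges in $C^2_{\rm loc}$ as $j\to\infty$. The limit, which we call the \emph{limit solution}, solves \eqref{eq} and satisfies $|u|\le1$ and \eqref{mor}, with $\chi=1$, $f_j=f$ and $u_0=\cP f$. The next three lemmas apply to both kinds of solution. We write $I_R^*=[R/2,4R]$, and note that \eqref{mor} implies
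\begin{equation}\label{Bstar}
\int_0^R\big(\|v\|^2+\|v'\|^2+K+U\big)dr\lesssim R .
\end{equation}

\subsection{Angular concentration in three dimensions}
In this subsection $n=3$, so that $c_d=0$ and $v=ru$.

\begin{lemma}\label{lem:virial}
Let $S\subset\US^2$ be a union of $m$ caps of small radius $\ell$. Let $I=[\rho-T,\rho+T]$ and $I'=[\rho-2T,\rho+2T]$, where $0<T\le\rho/3$. Then
\begin{multline*}
\int_{r\in I,\ y\in S}\chi|u|^{p+1}dx\lesssim m^{1/2}\ell\,\bigg(\frac1T\int_{I'\setminus I}\|v'\|\,\|\nabla v\|\,dr\\
+\int_{I'}\Big(K+U+\big(\rho^{-2}\ell^{-3}+T^{-2}\ell^{-1}\big)\|v\|^2\Big)dr\bigg).
\end{multline*}
\end{lemma}

\begin{proof}
We first construct a vector field $\mathsf X$ on $\US^2$ such that
\begin{equation}\label{X}
|\nabla^j\mathsf X|\lesssim\ell^{-j},\qquad \ang{\nabla_\xi\mathsf X,\xi}\ge-C|\xi|^2,\qquad\diver\mathsf X\ge c\,m^{-1/2}\ell^{-1}1_S-C .
\end{equation}
By adding two fields, it suffices to treat the part of $S$ in a closed hemisphere, which we map stereographically to the unit disc. The $\ell$-neighbourhood $S'$ of the image has area $O(m\ell^2)$. The Brenier--McCann theorem \cite[Theorems 2.12 and 4.8]{Vi03} gives a convex function $a$ on $\R^2$, with $|\nabla a|\le1$, whose gradient carries normalized area on $S'$ to normalized area on the unit disc. Its pointwise Hessian has determinant $\pi/|S'|$ almost everywhere on $S'$. The trace of its distributional Hessian is thus at least $2(\pi/|S'|)^{1/2}1_{S'}$.

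Mollify $a$ at scale $\ell$, take the Euclidean gradient, and multiply by a fixed nonnegative cutoff equal to $1$ on the disc. The coordinates are conformal, so the cutoff and the metric contribute only bounded terms to the last two quantities in \eqref{X}. This gives the required field.

The operator $\mathcal A=\mathsf X+\frac12\diver\mathsf X$ is skew-adjoint on $L^2(Y)$. By \eqref{weq} with $G=0$,
\begin{multline*}
\frac d{dr}\Re\ang{v',\mathcal Av}=r^{-2}\int_Y\Big(\Re\nabla\mathsf X(\nabla v,\nabla\bar v)+\tfrac14(\Delta_Y\diver\mathsf X)|v|^2\Big)\\
+\Big(\frac12-\frac1{p+1}\Big)\chi r^{-\sigma}\int_Y(\diver\mathsf X)|v|^{p+1}.
\end{multline*}
Integrate this against a cutoff $\eta(r)\ge0$ that equals $1$ on $I$ and is supported in $I'$. The left side becomes
\[
-\int\eta'\Re\ang{v',\mathsf Xv}\,dr+\frac14\int\eta''\int_Y(\diver\mathsf X)|v|^2\,dr .
\]
The lemma follows from \eqref{X}, since $r^{-\sigma}|v|^{p+1}dr\,dy=|u|^{p+1}dx$.
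\end{proof}

For real $\phi\in C^\infty(Y)$, define the localized flux $J(\phi,r)=\int_Y\phi\,\Im(\bar vv')$. The equation for $v$, and the identity $\Im(\bar vv')=|v|^2+\Im\bar v(v'-iv)$, give
\begin{equation}\label{flux}
|\partial_rJ(\phi,r)|\le r^{-2}\int_Y|\nabla\phi||v||\nabla v|,\qquad
\|\phi v\|^2\le2J(\phi^2,r)+\|\phi(v'-iv)\|^2 .
\end{equation}
For small $\ell$, cover $\US^2$ by caps $S_\alpha$ of radius $\ell$ whose doubles have bounded overlap. Take $0\le\phi_\alpha\le1$ equal to $1$ on $S_\alpha$ and supported in its double, with $|\nabla\phi_\alpha|\lesssim\ell^{-1}$. The planar Gagliardo--Nirenberg inequality, applied to each $\phi_\alpha\psi$, shows that for every set $\mathcal G$ of indices
\begin{equation}\label{GN}
\sum_{\alpha\in\mathcal G}\int_{S_\alpha}|\psi|^4\lesssim\max_{\alpha\in\mathcal G}\|\phi_\alpha\psi\|^2\,\big(\|\nabla\psi\|^2+\ell^{-2}\|\psi\|^2\big).
\end{equation}

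\begin{lemma}\label{lem:gain}
Let $R$ be large and $1\le\Theta\le C_0R$. Suppose that for some function $z$ we have $|v'-iv|\le|z|+C_0$ on $I_R^*\times\US^2$ and $\int_{I_R^*}(K+U+\|z\|^2)\,dr\le\Theta$. Then
\[
\int_{A_R}\min\big(|u|^4,\chi|u|^{p+1}\big)dx\lesssim\Theta^{8/9}.
\]
\end{lemma}

\begin{proof}
Take $\ell=R^{-1/2}\Theta^{-1/6}$ and $m_\alpha=\sup_{R\le r\le2R}\|\phi_\alpha v\|^2$. We have $|\partial_r\|\phi_\alpha v\|^2|\le\|\phi_\alpha v\|^2+\|\phi_\alpha(v'-iv)\|^2$. Integrating over intervals of unit length and using the second inequality in \eqref{flux}, we get
\[
m_\alpha\lesssim\sup_{I_R^*}|J(\phi_\alpha^2,r)|+\int_{I_R^*}\|\phi_\alpha z\|^2dr+\|\phi_\alpha\|^2 .
\]
By the first inequality in \eqref{flux} and \eqref{Bstar},
\[
\sum_\alpha\sup_{I_R^*}|J(\phi_\alpha^2,r)|\lesssim\int_{I_R^*}\Big(\frac{\|v\|\,\|v'\|}R+\frac{\|v\|\,\|\nabla v\|}{\ell R^2}\Big)dr\lesssim1+\ell^{-1}R^{-1/2}\Theta^{1/2}\lesssim\Theta .
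\]
So $\sum m_\alpha\lesssim\Theta$, and the number $m$ of caps with $m_\alpha>\Theta^{-1/9}$ is $O(\Theta^{10/9})$.

Apply Lemma \ref{lem:virial} to the union of these caps, with $I=[R,2R]$. The expression in large parentheses is $O((R\Theta)^{1/2})$. The integral of $\chi|u|^{p+1}$ over this part of $A_R$ is therefore $O(m^{1/2}\Theta^{1/3})=O(\Theta^{8/9})$. Over the other caps, \eqref{GN} bounds the integral of $|u|^4dx=r^{-2}|v|^4dr\,dy$ by $C\Theta^{-1/9}(\Theta+R^{-1}\ell^{-2})\lesssim\Theta^{8/9}$.
\end{proof}

\subsection{A weighted radiation estimate}
Now let $n\ge3$, $p\ge3$ and $f\in H^k$, $k>1$. In particular $\sigma\ge2$. Put
\begin{gather*}
w=r^{d/2}(u-u_0),\qquad z=w'-iw,\qquad e=\|z\|^2+K[w]+U[w],\\
D(R)=\int_R^{2R}e\,dr,\qquad D^*(R)=\int_{I_R^*}e\,dr .
\end{gather*}
Then $w$ solves \eqref{weq} with $G=r^{d/2}\chi\,(N_p(u)-N_p(u-u_0))$. We set $q(R)=\int_R^{2R}r^2\|G\|^2dr$.

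\begin{lemma}\label{lem:rad}
Let $0\le s<1$. Suppose that $\sup_{R\ge1}D(R)<\infty$, and that for each $\epsilon>0$
\begin{equation}\label{hyp}
q(R)\le\epsilon D^*(R)+C_\epsilon R^{-s}\qquad(R\ge1).
\end{equation}
Then $D(R)\le CR^{-s}$ for $R\ge1$. The constant $C$ depends on the $C_\epsilon$, but not on $j$ or on $\sup D$.
\end{lemma}

\begin{proof}
Fix $s<s'<1$ and $\rho\ge1$. Let $\kappa(r)=(r/\rho)^{s'}$ for $r\le\rho$ and $\kappa(r)=(\rho/r)^{1/2}$ for $r\ge\rho$, and put $\theta=r\kappa$. Then $\kappa/2\le\theta'\le(1+s')\kappa$. Since $1+s'<2\le\sigma$, inequality \eqref{mono} gives
\[
(\theta E[w])'\ge c\kappa e-2r\kappa\|G\|\,\|z\|\ge\tfrac c2\kappa e-C\kappa r^2\|G\|^2 .
\]
The function $\theta E[w]$ vanishes at $r=0$. As $D$ is bounded, there is a sequence $r\to\infty$ on which $\theta E[w]\le\theta\|z\|^2\lesssim r^{-1/2}$. Hence $\int_0^\infty\kappa e\,dr\lesssim\int_0^\infty\kappa r^2\|G\|^2dr$. Using the uniform local bounds on $u$ for $r\le1$, and summing over dyadic $R\ge1$, we obtain from \eqref{hyp}
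\[
\int_0^\infty\kappa e\,dr\le C\epsilon\int_0^\infty\kappa e\,dr+C(1+C_\epsilon)\sum_R\kappa(R)R^{-s}.
\]
The integral is finite, so it can be absorbed for small $\epsilon$. The sum is $O(\rho^{-s})$, and $D(\rho)\lesssim\int\kappa e\,dr$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now prove the two parts of Theorem \ref{thm:large}.

\subsection{Prescribing the incoming data}
We claim that, for some $\epsilon>0$, the approximate solutions satisfy
\begin{equation}\label{tail}
\int_{A_R}r^{-d/2}\chi|u|^p\,dx\lesssim R^{-\epsilon}\qquad(R\ge1).
\end{equation}
If $p\le2$, H\"older's inequality and \eqref{Bstar} bound the integral by $CR^{1-\sigma}$. If $p>2$ and $n\ge4$, the inequality $\chi|u|^p\le|u|^2+\chi|u|^{p+1}$ and \eqref{Bstar} bound it by $CR^{1-d/2}$. Finally let $n=3$, so that $p>2$. Since $\chi|u|^{p-1}$ is bounded, for $0<\tau\le1$ we have
\[
\chi|u|^p\le\tau^{p-2}|u|^2+C\tau^{-3}\min\big(|u|^4,\chi|u|^{p+1}\big).
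\]
Lemma \ref{lem:gain} applies with $z=v'-iv$ and $\Theta=CR$. The choice $\tau=R^{-1/36}$ then gives \eqref{tail}.

By \eqref{tail} and the bound on $\Phi$, we can pass to the limit in the integral equation. So the limit solution satisfies \eqref{LS}, with an absolutely convergent integral.

To prove \eqref{incoming}, put $a(r)=e^{ir}(v'-iv)$, so that $a'=e^{ir}(v''+v)$. For an approximate solution $a(\infty)=-2if_j$, by \eqref{far}. For $\phi\in C^\infty(Y)$, the equation for $v$, \eqref{Bstar} and \eqref{tail} give $|\ang{a(r)+2if_j,\phi}|\le C_\phi r^{-\epsilon}$, after decreasing $\epsilon$ if necessary. This passes to the limit solution. For that solution, \eqref{mor} also gives
\[
\limsup_{R\to\infty}\frac1R\int_R^{2R}\|a\|^2dr\le4\|f\|^2 .
\]
Hence the averages of $a$ over $[R,2R]$ converge weakly in $L^2$ to $-2if$. Expanding $\|a+2if\|^2$ and averaging proves \eqref{incoming}, and with it part (i).

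\subsection{Decay and the outgoing data}
Let $p\ge3$ be odd and $f\in H^k$, $k>1$. By Proposition \ref{prop:decay}, $u_0$ and its first derivatives are $O(\ang r^{-\beta_0})$, where $\beta_0=1$ if $n=3$ and $\beta_0>1$ if $n\ge4$. Using also $\|u_0\|_*\lesssim1$, we get
\begin{equation}\label{q}
q(R)\lesssim R^{2-2\beta_0}\int_{A_R}\chi^2|u-u_0|^{2p-2}dx+R^{-1}.
\end{equation}
Our goal is to show that the limit solution satisfies
\begin{equation}\label{goal}
D(R)\lesssim R^{-4/5}.
\end{equation}
Since $u$ is locally uniformly bounded, \eqref{hyp} needs to be checked only for $R$ beyond a threshold depending on $\epsilon$.

\emph{Step 1: the case $n\ge4$.} As $\chi|u-u_0|^{p-3}$ is bounded, \eqref{q} gives $q(R)\lesssim R^{2-2\beta_0}D(R)+R^{-1}$. So \eqref{hyp} holds with $s=4/5$. For each approximate solution, $D$ is bounded by \eqref{far}. Lemma \ref{lem:rad} gives \eqref{goal} uniformly in $j$, and hence in the limit.

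\emph{Step 2: boundedness of $D$ when $n=3$.} In Steps 2--4 we take $n=3$. Then $v_0=ru_0$ and $v_0'$ are bounded, and $\|u_0\|_{*,1}\lesssim1$. Consequently
\[
|v'-iv|\le|z|+C,\qquad\int_{I_R^*}(K+U+\|z\|^2)\,dr\lesssim1+D^*(R)\lesssim R .
\]
Since $\chi^2|u|^{2p-2}\lesssim\min(|u|^4,\chi|u|^{p+1})$, Lemma \ref{lem:gain} and \eqref{q} give $q(R)\lesssim(1+D^*(R))^{8/9}$. This implies \eqref{hyp} with $s=0$. By Lemma \ref{lem:rad}, $D$ is bounded uniformly in $j$.

From now on $u$ is the limit solution. We have shown that $D$ is bounded and that
\begin{equation}\label{bdd}
\int_{I_R^*}(K+U+\|z\|^2)\,dr\lesssim1\qquad(R\ge1).
\end{equation}

\emph{Step 3: $u$ tends to zero at infinity.} Let $\rho=|x_0|$ be large, and let $I,I'$ be as in Lemma \ref{lem:virial}. By \eqref{bdd} there is a dyadic $T\in[\rho^{1/2},\rho/3]$ with $\int_{I'\setminus I}K\,dr\lesssim1/\log\rho$. By \eqref{mor} and \eqref{bdd}, $\int_{I'}(\|v\|^2+\|v'\|^2)dr\lesssim T$. Fix $\Gamma\ge1$, and apply Lemma \ref{lem:virial} to the cap of radius $\ell=\Gamma T^{1/2}/\rho$ about $x_0/\rho$. The result is
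\[
\int_{B_1(x_0)}|u|^{p+1}dx\lesssim\Gamma(\log\rho)^{-1/2}+\Gamma\rho^{-1/2}+\Gamma^{-2}+T^{-1}.
\]
Let $\rho\to\infty$ and then $\Gamma\to\infty$. By \eqref{sub}, $u(x_0)\to0$.

If $p>3$, then \eqref{q} now gives $q(R)\le o(1)D(R)+C/R$, and \eqref{goal} follows from Lemma \ref{lem:rad}.

\emph{Step 4: the cubic case.} Let $p=3$. We first show that, for each $y_0\in\US^2$ and each $\Gamma$,
\begin{equation}\label{para}
\lim_{R\to\infty}\frac1R\int_R^{2R}\int_{\operatorname{dist}(y,y_0)<\Gamma R^{-1/2}}|v|^2\,dy\,dr=0 .
\end{equation}
Put $\psi=e^{-ir}v$, and define $\Psi_R(t,\xi)=R^{-1/2}\psi(Rt,\exp_{y_0}(R^{-1/2}\xi))$ for $t>0$ and $|\xi|<R^{1/2}$. Then
\[
R^{-1}\partial_t^2\Psi_R+2i\partial_t\Psi_R=t^{-2}\big(\Delta_R\Psi_R+|\Psi_R|^2\Psi_R\big),
\]
where the coefficients of $\Delta_R$ converge locally in $C^\infty$ to those of the positive Laplacian $\Delta_\xi$ on $\R^2$. For $T\ge1/R$, \eqref{Bstar} and \eqref{bdd} give
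\begin{equation}\label{scaled}
\int_T^{2T}\!\!\int|\Psi_R|^2\,d\xi\,dt\lesssim T,\qquad\int_T^{2T}\!\!\int\big(|\nabla_\xi\Psi_R|^2+|\Psi_R|^4\big)\,d\xi\,\frac{dt}{t^2}\lesssim1 .
\end{equation}
Since $|\psi'|\le|z|+C$, we also have $\iint|\partial_t\Psi_R|^2\lesssim R$ on compact sets. Thus $\tilde\Psi_R=\Psi_R+(2iR)^{-1}\partial_t\Psi_R$ differs from $\Psi_R$ by $o(1)$ in $L^2_{\rm loc}$, and $\partial_t\tilde\Psi_R$ is locally bounded in $L^{4/3}_tW^{-1,4/3}_\xi$. If we mollify $\tilde\Psi_R$ in $\xi$ at a fixed scale $\tau$, the result is locally bounded in $W^{1,4/3}_{t,\xi}$, and so is precompact in $L^2_{\rm loc}$. By \eqref{scaled}, it is within $O(\tau)+o(1)$ of $\Psi_R$ in $L^2_{\rm loc}$. So every sequence $R\to\infty$ has a subsequence on which $\Psi_R$ converges in $L^2_{\rm loc}$, and hence in $L^3_{\rm loc}$.

In the variable $\mathsf s=-1/(2t)$, the limit $\Psi$ solves the defocusing cubic Schr\"odinger equation
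\[
i\partial_{\mathsf s}\Psi=\Delta_\xi\Psi+|\Psi|^2\Psi\quad\text{on }(-\infty,0)\times\R^2 .
\]
By \eqref{scaled}, it belongs locally in time to $L^2H^1\cap L^4L^4$. Such a solution is continuous in $L^2$, is unique in $L^4L^4$, and coincides with the global $H^1$ solution starting from any time at which it lies in $H^1$; see \cite[Chapter 4]{Ca03}. Its energy is therefore constant. But by \eqref{scaled}, the integral of the energy over $[-2S,-S]$ is bounded independently of $S>0$. Letting $S\to\infty$ shows that $\Psi=0$, which proves \eqref{para}.

By \eqref{flux}, \eqref{Bstar} and \eqref{bdd}, $J(\phi,r)$ has a limit as $r\to\infty$. As $\Im(\bar vv')$ is bounded in $L^1$ mean, this limit is given by a finite signed measure $\nu$, and
\begin{equation}\label{nu}
\Big|J(\phi,r)-\int\phi\,d\nu\Big|\lesssim r^{-1/2}\|\nabla\phi\|_{L^\infty}.
\end{equation}
Apply \eqref{nu} to a bump function of radius $\Gamma R^{-1/2}$ equal to $1$ at $y_0$, and average over $[R,2R]$. By \eqref{para} and \eqref{Bstar}, the average of $J$ tends to zero as $R\to\infty$. So $|\nu(\{y_0\})|\lesssim1/\Gamma$ for every $\Gamma$, and $\nu$ has no atoms.

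Given a small $\epsilon>0$, we can therefore fix $\ell\le\epsilon$ such that $|J(\phi_\alpha^2,r)|\le\epsilon$ for all $\alpha$ and all large $r$. Put $\tau=1/\epsilon$ and split $e^{-ir}w=w^\flat+w^\sharp$, where
\[
w^\flat(r)=\frac1\tau\int_r^{r+\tau}e^{-it}w(t)\,dt .
\]
By \eqref{flux}, $\|\phi_\alpha w\|^2\lesssim\epsilon+\|z\|^2$ for large $r$. Averaging and using \eqref{bdd} gives $\|\phi_\alpha w^\flat\|^2\lesssim\epsilon$. Hence \eqref{GN} shows that, for large $R$,
\[
\int_R^{2R}r^{-2}\|w^\flat\|_{L^4}^4\,dr\lesssim\epsilon D^*(R)+\ell^{-2}R^{-1}.
\]
On the other hand, $(e^{-ir}w)'=e^{-ir}z$, and $\sup_Y|w^\sharp|=o(r)$ by Step 3. So
\[
\int_R^{2R}r^{-2}\|w^\sharp\|_{L^4}^4\,dr\le o(1)\int_R^{2R}\|w^\sharp\|^2dr\le o(1)\,\tau^2D^*(R).
\]
Together these bound $\int_{A_R}|u-u_0|^4dx$ by $C\epsilon D^*(R)+C_\epsilon/R$. By \eqref{q}, condition \eqref{hyp} holds with $s=4/5$, and Lemma \ref{lem:rad} gives \eqref{goal}.

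\emph{Step 5: conclusion for all $n\ge3$.} By \eqref{goal} and the bounds on $u_0$, we have $\int_{A_R}|u|^{p+1}\lesssim R^{-4/5}$. Interpolating with $\int_{A_R}|u|^2\lesssim R$ gives $\int_{A_R}|u|^p\lesssim R^{1/10}$. Let $|x|=R$ be large, and split the integral $\int\Phi(x-x')N_p(u(x'))\,dx'$ in \eqref{LS} into three parts.

The region where $|x'|\notin[R/2,2R]$ contributes $O(R^{-9/10})$, because $|\Phi(x)|\lesssim|x|^{-1}$ for $|x|\ge1$. The rest of the region $|x-x'|\ge1$ contributes $O(R^{-3/5})$ by H\"older's inequality, because $\Phi\in L^{p+1}(|x|\ge1)$ and $p/(p+1)\ge3/4$. The ball $|x-x'|\le1$ contributes $O(R^{-3/5})$ by \eqref{sub}.

Thus $|u|\lesssim\ang r^{-3/5}$. By elliptic regularity the same bound holds for every derivative of $u$, and $\|u\|_*<\infty$. Since $\frac35(p-1)>1$, we have $\|N[u]\|_\delta<\infty$ for small $\delta$, so the convolution in \eqref{LS} agrees with the resolvent of Section \ref{sec:lin}. Proposition \ref{prop:reg} now shows that $u$ has data $(f,b)$ in $H^k$, with the stated regularity of $b-\Slin f$. Finally, $N[u]\bar u$ is real, so the identity in \eqref{lin} gives $\|b\|=\|f\|$. This completes the proof of Theorem \ref{thm:large}.\qed

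\end{document}
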